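\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_\Sigma}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\Lb}{\underline L}

\title[A short proof of the Gibbons--Penrose inequality]{A short proof of the Gibbons--Penrose inequality in Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan and Wang recently established the Gibbons--Penrose inequality, with a remainder term and rigidity, when the past null second fundamental form is nonnegative. We give a shorter and more elementary proof, which also improves the remainder. The Alexandrov--Bakelman--Pucci argument is carried out on the submanifold itself, with chord lengths as comparison functions.
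\end{abstract}
\maketitle

\section{Introduction}
As a test of cosmic censorship, Penrose~\cite{Penrose} considered a shell of null dust falling into a flat region, and predicted that its energy controls the area of a marginally trapped cross-section. The prediction can be phrased entirely within Minkowski spacetime, where it is called the Gibbons--Penrose inequality. It was recently proved by Wan and Wang~\cite{WW}. This note gives a simpler proof of their full theorem.

We use the conventions of~\cite{BW,WW}. Throughout, $\Sigma\subset\bR^{n,1}$ is a smooth closed spacelike submanifold of dimension $n-1\geq2$, with metric $g$ and position vector $X$, and $T_0$ is a constant future-directed vector with $\la T_0,T_0\rg=-1$. The normal bundle is framed by a future null field $L$ and a past null field $\Lb$, scaled so that $\la L,\Lb\rg=2$ and $\la\Lb,T_0\rg=1$. The mean curvature vector and its dual are
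\begin{align*}
\vec H&=\Delta_\Sigma X=\tfrac12\big(\la\vec H,L\rg\,\Lb+\la\vec H,\Lb\rg\,L\big),\\
\vec J&=\tfrac12\big(\la\vec H,L\rg\,\Lb-\la\vec H,\Lb\rg\,L\big).
\end{align*}
With $\bar D$ the flat connection, the past null second fundamental form is $\chib(v,v')=\la\bar D_v\Lb,v'\rg$, so that $\tr(\chib)=-\la\vec H,\Lb\rg$. We also regard $\chib$ as an endomorphism of $T\Sigma$, and write $Z^{\tan}$ for the tangential part of a vector $Z$.

\begin{theorem}\label{thm:GP}
If $\chib\geq0$ everywhere on $\Sigma$, then
\begin{align}\label{eq:strong}
-\int_\Sigma\la\vec J,T_0\rg\,d\mu&\geq(n-1)|S^{n-1}|^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}}\notag\\
&\quad+\frac13\int_\Sigma\tr(\chib)\,|T_0^{\tan}|^2\,d\mu+\frac23\int_\Sigma\chib(T_0^{\tan},T_0^{\tan})\,d\mu,
\end{align}
and hence
\begin{equation}\label{eq:GP}
-\int_\Sigma\la\vec J,T_0\rg\,d\mu\geq(n-1)|S^{n-1}|^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}}.
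\end{equation}
The submanifolds attaining equality in \eqref{eq:GP} are exactly the round spheres in hyperplanes orthogonal to $T_0$.
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{WW} is this statement with coefficients $\frac14,\frac34$ in place of $\frac13,\frac23$. It follows from Theorem~\ref{thm:GP}, because $\chib\geq0$ implies $\chib\leq\tr(\chib)\,g$.
\end{remark}

In a hyperplane orthogonal to $T_0$, inequality \eqref{eq:GP} is Minkowski's lower bound for the total mean curvature of a convex hypersurface. Gibbons~\cite{Gibbons} sought to reduce the general case to a Euclidean inequality by projection; the gap in that reduction is discussed in~\cite{BW,MS12}. Sections of a light cone were treated by Tod~\cite{Tod} for $n=3$, and by Mars and Soria~\cite{MS12} for all $n$. Further cases are due to Brendle and Wang~\cite{BW} and to Mars and Soria~\cite{MS13}. The only earlier proof of the general case that we know of is the one in~\cite{WW}.

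That proof rests on the Alexandrov--Bakelman--Pucci technique, which Cabr\'e~\cite{Cabre} brought to the isoperimetric problem and Brendle~\cite{Brendle} extended to submanifolds; see the survey~\cite{BrendleSurvey}. Wan and Wang solve a linear equation for the operator $\dv(\chib^{-1}\nabla\,\cdot\,)$, move the solution to the sphere by inverting the null Gauss map, and compare it with squared geodesic distances, as in~\cite{CabreRiemannian}. Most of their work then goes into computing a Jacobian by Jacobi fields and relating the spherical Hessian to the equation on $\Sigma$ \cite[Lemmas~4 and~5]{WW}.

We stay on $\Sigma$ and compare the solution with the chord lengths $r_y=|\nu-y|$, where $\nu$ is the null Gauss map and $y$ is a point of the sphere. The new observation is that the vector fields $V_y=\chib^{-1}\nabla r_y$ have two properties, each of which takes a few lines to check. Their divergence has a lower bound independent of $y$ (Lemma~\ref{lem:div}), and their Jacobian with respect to $y$ is at least $2^{1-n}$ (Lemma~\ref{lem:jac}). With these in hand, no Hessian has to be computed. The exponential map, Jacobi fields, trigonometric estimates and the global invertibility of $\nu$ are not needed either.

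We retain from~\cite{WW} the reduction to an inequality involving only $\chib$ and $T_0^{\tan}$, the linear operator, the completion of a square in the form $\tr(\chib)\,g-\chib$, and the variational argument for rigidity. All of these steps are proved below, as is the approximation by submanifolds with $\chib>0$, which is stated without proof in~\cite{WW}.

\subsection*{Disclosure of AI tools.}
This note, including its proofs, was produced by the AI model Claude. The authors of~\cite{WW} had no part in it.

\section{Proof of Theorem \ref{thm:GP}}
Let $\nabla$ denote the gradient and the connection of $\Sigma$, and abbreviate
\[
m=n-1,\qquad\theta=\tr(\chib),\qquad a=T_0^{\tan},\qquad Q=\theta\,g-\chib.
\]
When $\chib\geq0$, we have $0\leq Q\leq\theta\,g$. The theorem comes down to the following estimate.

\begin{proposition}\label{prop:aux}
Let $F=\theta+\frac23\,Q(a,a)$. If $\Sigma$ is connected and $\chib>0$, then
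\begin{equation}\label{eq:aux}
\int_\Sigma F\,d\mu\geq m\,|S^m|^{\frac1m}|\Sigma|^{\frac{m-1}m}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:GP}, assuming Proposition \ref{prop:aux}]
The function $t\mapsto t^{(m-1)/m}$ is strictly subadditive on $(0,\infty)$. The connected case therefore implies that both inequalities hold strictly for disconnected $\Sigma$, and we take $\Sigma$ to be connected.

We first extend \eqref{eq:aux} to $\chib\geq0$. The field $K=2\la X,T_0\rg X-\la X,X\rg T_0$ on $\bR^{n,1}$ satisfies $\la\bar D_vK,v\rg=2\la X,T_0\rg\la v,v\rg$. So near $\Sigma$ its flow $\psi_\varepsilon$ multiplies the metric by $e^{2\omega}$, where $\omega=2\varepsilon\la X,T_0\rg+O(\varepsilon^2)$ in $C^1$. By the formula for a conformal change of connection, the past null second fundamental form of $\psi_\varepsilon(\Sigma)$ pulls back to a positive multiple of
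\[
\chib+d\omega(\Lb)\,g=\chib+\big(2\varepsilon+O(\varepsilon^2)\big)g.
\]
This is positive for small $\varepsilon>0$, and letting $\varepsilon\to0$ gives \eqref{eq:aux} for $\Sigma$.

Next, $\vec J=\vec H+\theta L$ and $\int_\Sigma\vec H\,d\mu=0$. Expanding $T_0$ in the null frame gives $-1=|a|^2+\la L,T_0\rg$. Hence
\begin{equation}\label{eq:J}
-\int_\Sigma\la\vec J,T_0\rg\,d\mu=\int_\Sigma\theta\,(1+|a|^2)\,d\mu.
\end{equation}
The last integrand equals $F+\frac13\theta|a|^2+\frac23\chib(a,a)$, so \eqref{eq:aux} yields \eqref{eq:strong} and \eqref{eq:GP}.

By \eqref{eq:J}, round spheres in hyperplanes orthogonal to $T_0$ attain equality in \eqref{eq:GP}. For the converse we argue as in~\cite{WW}. Assume equality, and scale so that $|\Sigma|=|S^m|$. Then $\theta|a|^2\equiv0$ by \eqref{eq:strong}, and $\theta$ has mean value $m$ by \eqref{eq:J}. For $\varphi\in C^\infty(\Sigma)$ and small $|s|$, consider the embedding $X+s\varphi\Lb$. Its differential is $I+s\varphi\chib$ modulo $\Lb$. Thus it is spacelike and has the same null normal $\Lb$, and
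\[
d\mu_s=\det(I+s\varphi\chib)\,d\mu,\qquad\chib_s=(I+s\varphi\chib)^{-1}\chib\geq0.
\]
Both $\int\theta_s|a_s|^2\,d\mu_s$ and the deficit in \eqref{eq:GP} are nonnegative and vanish at $s=0$, so both are stationary there. By \eqref{eq:J},
\[
0=\frac d{ds}\Big|_{s=0}\Big(\int\theta_s\,d\mu_s-m|S^m|^{\frac1m}|\Sigma_s|^{\frac{m-1}m}\Big)
=\int_\Sigma\varphi\,\big(\theta^2-|\chib|^2-(m-1)\theta\big)\,d\mu.
\]
This holds for every $\varphi$, which means that
\[
\big|\chib-\tfrac\theta m\,g\big|^2=\tfrac{m-1}m\,\theta\,(\theta-m).
\]
So $\theta$ takes no value in $(0,m)$. As it has mean $m$ on the connected manifold $\Sigma$, we get $\theta\equiv m$, and then $\chib=g$ and $a=0$. Now $\la X,T_0\rg$ is constant, and $\Sigma$ is a closed hypersurface of a Euclidean hyperplane with unit normal $\Lb+T_0$ and second fundamental form $g$. It is therefore a unit sphere.
\end{proof}

It remains to prove Proposition~\ref{prop:aux}, so let $\Sigma$ be connected with $\chib>0$. Let $S^m$ be the unit sphere of the Euclidean space $T_0^\perp$. The null Gauss map is
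\[
\nu=\Lb+T_0:\Sigma\to S^m.
\]
A vector $Z\in T_{\nu(p)}S^m$ is orthogonal to $\Lb$, so it lies in $T_p\Sigma\oplus\bR\Lb$. It is also orthogonal to $T_0$, and therefore
\begin{equation}\label{eq:lift}
Z=Z^{\tan}-\la Z^{\tan},a\rg\,\Lb.
\end{equation}
It follows that $Z\mapsto Z^{\tan}$ is an isometry from $T_{\nu(p)}S^m$ onto $T_p\Sigma$. By the definition of $\chib$, it takes $d\nu(v)$ to $\chib v$.

For $y\in S^m$ put $r_y=|\nu-y|\in[0,2]$, and note that $\la\nu-y,\nu\rg=r_y^2/2$. Where $r_y>0$, define
\[
W_y=\frac{\nu-y}{r_y}-\frac{r_y}2\,\nu,\qquad V_y=W_y^{\tan}.
\]
Thus $W_y$ is the orthogonal projection of the unit vector $(\nu-y)/r_y$ to $T_\nu S^m$, and $dr_y(v)=\la W_y,d\nu(v)\rg$. Applying the isometry, we obtain
\begin{equation}\label{eq:V}
\nabla r_y=\chib V_y,\qquad|V_y|^2=1-\frac{r_y^2}4.
\end{equation}

\begin{lemma}\label{lem:div}
For every $y\in S^m$, we have $\dv V_y\geq-\frac12F$ on $\{r_y>0\}$.
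\end{lemma}

\begin{proof}
We drop the subscript $y$. For any vector field $Z$ along $\Sigma$, write $\dv Z=\sum_i\la\bar D_{e_i}Z,e_i\rg$, where $\{e_i\}$ is an orthonormal frame of $\Sigma$. By \eqref{eq:lift} and the definition of $W$,
\[
r\,\big(V-\la V,a\rg\Lb\big)=\Big(1-\frac{r^2}2\Big)\nu-y.
\]
Apply $\dv$, using $\nabla r=\chib V$, $\nu^{\tan}=a$ and $\dv\Lb=\dv\nu=\theta$:
\[
\chib(V,V)+r\dv V-r\,\theta\,\la V,a\rg=\Big(1-\frac{r^2}2\Big)\theta-r\,\chib(V,a).
\]
Since $1-\frac{r^2}2=|V|^2-\frac{r^2}4$, this reads
\[
\dv V=\frac1r\,Q(V,V)+Q(V,a)-\frac r4\,\theta.
\]
Now $r=2\sqrt{1-|V|^2}\leq2-|V|^2$. Hence $\frac1r\geq\frac12$ and $r\theta\leq2\theta-Q(V,V)$. As $Q\geq0$, completing the square gives
\[
\dv V\geq\frac34\,Q(V,V)+Q(V,a)-\frac\theta2\geq-\frac13\,Q(a,a)-\frac\theta2=-\frac F2.\qedhere
\]
\end{proof}

The second property concerns only the round sphere. For $m=2$ it is the classical fact that Lambert's azimuthal projection preserves area.

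\begin{lemma}\label{lem:jac}
For every $p\in\Sigma$, the map $\Lambda_p(y)=V_y(p)$ is a diffeomorphism from $S^m\setminus\{\nu(p)\}$ onto the open unit ball of $T_p\Sigma$, and $|\det D\Lambda_p|\geq2^{-m}$.
\end{lemma}

\begin{proof}
By the isometry, we may consider $y\mapsto W_y\in T_\nu S^m$ instead. This map has the smooth inverse $y=(1-\frac{r^2}2)\nu-rW$ on $\{|W|<1\}$, where $r=2\sqrt{1-|W|^2}$. With $z=(\nu-y)/r$, its differential is $-1/r$ times the composition of the orthogonal projections
\[
y^\perp\longrightarrow z^\perp\longrightarrow\nu^\perp
\]
between hyperplanes of $T_0^\perp$. These projections multiply volume by $|\la y,z\rg|=r/2$ and $|\la z,\nu\rg|=r/2$, respectively. So $|\det D\Lambda_p|=\frac14r^{2-m}$, which is at least $2^{-m}$ because $r\leq2$ and $m\geq2$.
\end{proof}

Define $\lambda>0$ by $\int_\Sigma F\,d\mu=m\lambda|\Sigma|$. The operator $\dv(\chib^{-1}\nabla\,\cdot\,)$ is elliptic and self-adjoint, and its kernel consists of the constants. By the Fredholm alternative, there is $u\in C^\infty(\Sigma)$ such that $w=\chib^{-1}\nabla u$ satisfies
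\begin{equation}\label{eq:PDE}
\dv w=\tfrac12\,(m\lambda-F).
\end{equation}
On the open set $U=\{|w|<1\}\subset\Sigma$, let $\Phi(p)=\Lambda_p^{-1}(w(p))$. The formula for the inverse shows that $\Phi:U\to S^m$ is smooth.

\begin{lemma}\label{lem:abp}
For every $y\in S^m$ there is a point $p\in U$ with $\Phi(p)=y$ and $|\det D\Phi(p)|\leq\lambda^m$.
\end{lemma}

\begin{proof}
Let $p$ minimize $u-r_y$ on $\Sigma$. If $r_y(p)=0$, then $u-u(p)\geq|\nu-\nu(p)|$ on $\Sigma$. This forces $du_p=0$ and then $d\nu_p=0$, contrary to $\chib>0$. So $r_y$ is smooth near $p$, and there
\[
\nabla(u-r_y)=\chib\,(w-V_y)
\]
by \eqref{eq:V}. Thus $w-V_y$ vanishes at $p$; that is, $p\in U$ and $\Phi(p)=y$. Differentiating once more, we find that at $p$ the endomorphism $N=\nabla(w-V_y)$ equals $\chib^{-1}\nabla^2(u-r_y)$. It is conjugate to $\chib^{-1/2}\,\nabla^2(u-r_y)\,\chib^{-1/2}\geq0$, so its eigenvalues are nonnegative. By \eqref{eq:PDE} and Lemma~\ref{lem:div}, their sum is at most $m\lambda/2$. The arithmetic-geometric mean inequality gives
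\[
0\leq\det N\leq(\lambda/2)^m.
\]
Finally, as is usual for transport maps (cf.~\cite{MTW}), we differentiate the defining relation $w(q)=V_{\Phi(q)}(q)$ at $q=p$. The chain rule gives $N=D\Lambda_p(y)\circ D\Phi(p)$, and so $|\det D\Phi(p)|\leq2^m\det N\leq\lambda^m$ by Lemma~\ref{lem:jac}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aux}]
By Lemma~\ref{lem:abp}, $\Phi$ maps the Borel set $A=\{p\in U:|\det D\Phi(p)|\leq\lambda^m\}$ onto $S^m$. The area formula yields
\[
|S^m|\leq\int_A|\det D\Phi|\,d\mu\leq\lambda^m|\Sigma|.
\]
Therefore $\int_\Sigma F\,d\mu=m\lambda|\Sigma|\geq m\,|S^m|^{\frac1m}|\Sigma|^{\frac{m-1}m}$.
\end{proof}

\end{document}
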